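\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Endpoint estimates, sparse domination and counting]{Endpoint multilinear weighted estimates, sparse domination and the counting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multilinear Muckenhoupt weights; endpoint extrapolation; sparse domination; restricted weak type; return times.}

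\begin{abstract}
We prove that the weak type estimate at the lower endpoint, for all weights in the multilinear Muckenhoupt class, is equivalent to the Coifman--Fefferman inequality and to sparse domination with no loss in the exponents of the input functions. No assumption is made on the operator, and limited ranges are allowed. It follows that these weak type estimates are preserved under averaging. We also show that restricted weak type extrapolation cannot reach any Orlicz class beyond $L\log\log L$. The same construction proves that $L\log\log L$ is the optimal Orlicz class in Assani's counting problem, which answers in the negative the question whether $L\log\log\log L$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

By the extrapolation theorem of Rubio de Francia \cite{RdF}, the $A_p$ weighted estimates for different exponents $1<p<\infty$ all carry the same information. The weak type $(1,1)$ estimate for $A_1$ weights carries more. Carro, Grafakos and Soria \cite{CGS} found a hypothesis at an exponent $p>1$, of restricted weak type, which gives this endpoint estimate on characteristic functions, and Baena-Miret and Carro \cite{BMC} proved the converse.

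For the multilinear classes of \cite{LOPTT}, extrapolation away from the lower endpoint is due to Li, Martell and Ombrosi \cite{LMO}. After work of Roure-Perdices \cite{Ro}, the endpoint was reached by Li, Luque and Ombrosi \cite{LLO}. They showed that a restricted weak type estimate at one exponent $\vec p$, for all weights in $A^{\mathcal R}_{\vec p}$, implies the endpoint estimate with the Lorentz spaces $L^{1,1/p_i}$ in place of $L^1$. An operator coming from the counting problem of ergodic theory shows that $L^1$ itself cannot be obtained in this way.

This leaves two questions. Which estimates in normed spaces are equivalent to the true endpoint inequality? And how close to $L^1$ can restricted hypotheses take us? We answer the first in general and the second in the scale of Orlicz spaces.

Throughout, $\mathcal F$ is a family of tuples $(f_1,\dots,f_m,g)$ of measurable functions on $\R^n$; one may think of $g=T(f_1,\dots,f_m)$. Implicit constants may depend on $n$ and on the exponents, but not on the tuple. As is customary in extrapolation, they depend on a weight only through an upper bound for its characteristic. Cubes are half-open with sides parallel to the axes, and $\av{f}{p,Q}=(|Q|^{-1}\int_Q|f|^p)^{1/p}$. A family of cubes is \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$ with $|E_Q|\ge \frac12 3^{-n}|Q|$. A \emph{test function} is a nonnegative bounded measurable function with compact support.

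\begin{theorem}\label{thm:full}
Suppose that $f_1,\dots,f_m\in L^1(\R^n)$ for every tuple in $\mathcal F$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For all $(v_1,\dots,v_m)$ in the multilinear class $A_{(1,\dots,1)}$,
\[
\|g\|_{L^{1/m,\infty}(\prod_i v_i^{1/m})}\lesssim\prod_{i=1}^m\|f_i\|_{L^1(v_i)}.
\]
\item For all $w\in A_\infty$,
\[
\int|g|\,w\lesssim\int\Big(\sup_{Q}\prod_{i=1}^m\av{f_i}{1,Q}\,\chi_Q\Big)w.
\]
\item For all $1<t<\infty$ and all test functions $h$,
\[
\int|g|\,h\lesssim\sup_{\mathcal S\text{ sparse}}\ \sum_{Q\in\mathcal S}\Big(\prod_{i=1}^m\av{f_i}{1,Q}\Big)\av{h}{t,Q}|Q|.
\]
\end{enumerate}
\end{theorem}

Sparse bounds such as (c) are the usual tool for proving (a) and (b); see \cite{CCDO,LPRR,FN,NS,NSS}. In the opposite direction, Laukkarinen and Lorist \cite{LL} recently pointed out that weighted inequalities imply sparse form domination away from the endpoints. The new point in Theorem \ref{thm:full} is that (a) implies (b) and (c), with the $L^1$ averages of the functions $f_i$ retained.

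Theorem \ref{thm:full} is a special case of a limited range result, which also has a pointwise form. Fix $\vec r=(r_1,\dots,r_{m+1})\in[1,\infty)^{m+1}$ and put
\[
\frac1r=\sum_{i=1}^m\frac1{r_i},\qquad s=r_{m+1}',\qquad \theta_i=\frac r{r_i},\qquad \rho=\Big(\frac sr\Big)'.
\]
We assume $r<s$, and $\infty'=1$. Note that $\sum_{i=1}^m\theta_i=1$ and $s>1$. The endpoint class $A_{(r_1,\dots,r_m),\vec r}$ of \cite{LMO,LLO} consists of the $\vec v=(v_1,\dots,v_m)$ for which
\[
[\vec v]:=\sup_Q\ \av{v}{\rho,Q}\prod_{i=1}^m\big(\essinf_Q v_i\big)^{-\theta_i}<\infty,\qquad v:=\prod_{i=1}^m v_i^{\theta_i}.
\]
We write $w\in RH_\kappa$ if $\sup_Q\av{w}{\kappa,Q}/\av{w}{1,Q}<\infty$. Given $\vec f=(f_1,\dots,f_m)$, let
\[
a_Q=\prod_{i=1}^m\av{f_i}{r_i,Q},\qquad \M\vec f=\sup_Q a_Q\chi_Q,\qquad
\Lambda_{q,t}(\vec f,h)=\sup_{\mathcal S\text{ sparse}}\sum_{Q\in\mathcal S}a_Q^q\av{h}{t,Q}|Q|.
\]
Finally, $\mathcal S(\vec f)$ denotes an explicit sparse family, constructed in Section \ref{sec:proof} from the level sets of the numbers $a_Q$. It depends only on $\vec f$ and $\vec r$.

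\begin{theorem}\label{thm:main}
Suppose that $f_i\in L^{r_i}(\R^n)$, $1\le i\le m$, for every tuple in $\mathcal F$, and let $0<q<s$. The following are equivalent.
\begin{enumerate}
\item[$(\mathrm a)$] For all $\vec v\in A_{(r_1,\dots,r_m),\vec r}$,
\[
\|g\|_{L^{r,\infty}(v)}\lesssim\prod_{i=1}^m\|f_i\|_{L^{r_i}(v_i)}.
\]
\item[$(\mathrm b_q)$] For all $(s/q)'<\kappa<\infty$ and all $w\in RH_\kappa$,
\[
\|g\|_{L^q(w)}\lesssim\|\M\vec f\|_{L^q(w)}.
\]
\item[$(\mathrm c_q)$] For all $(s/q)'<t<\infty$ and all test functions $h$,
\[
\int|g|^qh\lesssim\Lambda_{q,t}(\vec f,h).
\]
\item[$(\mathrm d_q)$] For every $0<\sigma<s$ and every tuple there are functions $\phi_Q\ge0$ with $\av{\phi_Q}{\sigma,Q}\lesssim1$ such that
\[
|g|\le\Big(\sum_{Q\in\mathcal S(\vec f)}a_Q^q\,\phi_Q^q\,\chi_Q\Big)^{1/q}\quad\text{a.e.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (a) does not involve $q$, so each of the other conditions holds for all $q\in(0,s)$ once it holds for one. For $(\mathrm b_q)$ this was known \cite{CMP,ACM}. The value $t=(s/q)'$ cannot be included in general; see Remark \ref{rem:sharp}.
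\end{remark}

We turn to the second question. Let $\tau$ be an invertible ergodic measure preserving transformation of a nonatomic standard probability space $(X,\mu)$. Assani's counting operator is
\[
N^*f(x)=\sup_{\nu\ge1}\frac1\nu\,\#\Big\{k\ge1:\frac{|f(\tau^kx)|}{k}\ge\frac1\nu\Big\},
\]
where $\nu$ runs over the integers. Its finiteness governs the return times theorem for the tail when the second function is merely integrable \cite{As1}. Assani \cite{As2} proved that $N^*f<\infty$ a.e.\ for $f\in L\log L$, and Demeter and Quas \cite{DQ} extended this to $L\log\log L$. Assani, Buczolich and Mauldin \cite{ABM} showed that it fails in $L^1$. The case of $L\log\log\log L$ is posed as an open question in \cite[Section 5.2]{AP}. This operator has been a principal application of restricted weak type extrapolation \cite{CLM,LLO}; see also \cite{CDS} and Remark \ref{rem:cds}.

\begin{theorem}\label{thm:count}
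\begin{enumerate}[\rm(i)]
\item Let $\varphi:[0,\infty)\to[1,\infty)$ be nondecreasing. Then $N^*f<\infty$ a.e.\ for every $f$ with $\int|f|\varphi(|f|)\,d\mu<\infty$ if and only if
\[
\liminf_{t\to\infty}\frac{\varphi(t)}{\log\log t}>0.
\]
\item Let $f\in L^1(\mu)$ be such that $2^j\mu(\{|f|>2^j\})$ is nonincreasing for large integers $j$. Then $N^*\tilde f<\infty$ a.e.\ for every $\tilde f$ equimeasurable with $|f|$ if and only if $f\in L\log\log L$.
\end{enumerate}
\end{theorem}

In both parts the sufficiency is the theorem of Demeter and Quas. We prove the necessity.

\smallskip
\emph{Outline of the proofs.} Given a test function $h$ supported in a level set of $g$, we look for an endpoint vector weight with $v\ge h$ for which every integral $\int|f_i|^{r_i}v_i$ is at most a sparse form. When $m=1$, a Coifman--Rochberg weight built from $h$ will do; weights of this kind are used in \cite{BMC}. When $m\ge2$, the growth of $v$ has to be shared among the $v_i$. At each stopping cube of $h$ we assign the whole increment to the component for which it costs least. A distributional inequality then gives $(\mathrm b_q)$, and testing $(\mathrm b_q)$ on a quotient of two maximal functions gives sparse domination. For Theorem \ref{thm:count} we use a function on the integers whose height at $x$ is encoded in a lacunary set of binary digits of $x$.

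Section \ref{sec:weights} contains the construction of endpoint weights, and Section \ref{sec:proof} the proof of Theorem \ref{thm:main}. Section \ref{sec:app} gives applications. Section \ref{sec:count}, which is independent of the others, proves Theorem \ref{thm:count}.

\section{A general construction of endpoint weights}\label{sec:weights}

The following theorem takes the place of the Rubio de Francia algorithm at the endpoint.

\begin{theorem}\label{thm:weights}
Let $\rho<t<\infty$, $f_i\in L^{r_i}(\R^n)$, $\varepsilon>0$, and let $h$ be a test function. There are weights $v_1,\dots,v_m$ such that $[\vec v]\le C$, $v\ge h$ a.e., and
\begin{equation}\label{eq:cost}
\int|f_i|^{r_i}v_i\le C\Lambda_{r,t}(\vec f,h)+\varepsilon,\qquad 1\le i\le m.
\end{equation}
Here $C$ depends only on $n$, $\vec r$ and $t$.
\end{theorem}

\begin{proof}
Write $F_i=|f_i|^{r_i}$, so that $a_Q^r=\prod_i\av{F_i}{1,Q}^{\theta_i}$. Choose $\eta>0$ with $\eta\|F_i\|_1\le\varepsilon$ for all $i$, and put $K=2^{n+1}$ and $\lambda_k=\eta K^k$.

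\emph{Step 1: the weights for one dyadic grid $\mathcal D$.} Let $\mathcal Q_0=\{\R^n\}$. For $k\ge1$, let $\mathcal Q_k$ consist of the maximal $Q\in\mathcal D$ with $\av{h}{t,Q}>\lambda_{k-1}$. Let $\Omega_k$ be the union of $\mathcal Q_k$. These sets decrease, and they are empty once $k\ge1$ and $\lambda_{k-1}\ge\|h\|_\infty$. For $Q\in\mathcal Q_k$ with $k\ge1$, maximality gives
\[
|Q\cap\Omega_{k+1}|\le\lambda_k^{-t}\int_Qh^t\le2^nK^{-t}|Q|\le\tfrac12|Q|.
\]
Hence $\bigcup_{k\ge1}\mathcal Q_k$ is sparse.

We define numbers $c_i(Q)$ recursively, starting from $c_i(\R^n)=\eta$. Let $Q\in\mathcal Q_k$, $k\ge1$, and let $\widehat Q$ be the member of $\mathcal Q_{k-1}$ containing it. Let $i$ be the first index that minimizes $c_i(\widehat Q)\av{F_i}{1,Q}$, and set
\[
c_i(Q)=K^{1/\theta_i}c_i(\widehat Q),\qquad c_j(Q)=c_j(\widehat Q)\quad(j\ne i).
\]
Then $\prod_jc_j(Q)^{\theta_j}=\lambda_k$. A minimum is at most a geometric mean, so the chosen index satisfies
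\begin{equation}\label{eq:greedy}
c_i(\widehat Q)\av{F_i}{1,Q}\le\prod_j\big(c_j(\widehat Q)\av{F_j}{1,Q}\big)^{\theta_j}=\lambda_{k-1}a_Q^r\le a_Q^r\av{h}{t,Q}.
\end{equation}
For $1\le i\le m$ put
\[
v_i^{\mathcal D}=\eta+\sum_{k\ge1}\sum_{Q\in\mathcal Q_k}\big(c_i(Q)-c_i(\widehat Q)\big)\chi_Q,\qquad v^{\mathcal D}=\prod_i(v_i^{\mathcal D})^{\theta_i}.
\]
By \eqref{eq:greedy}, these weights satisfy \eqref{eq:cost} with $C=\max_iK^{1/\theta_i}$. For $Q\in\mathcal Q_k$ we have $v_i^{\mathcal D}\ge c_i(Q)$ on $Q$, with equality on $Q\setminus\Omega_{k+1}$. Thus $v^{\mathcal D}=\lambda_k$ on $\Omega_k\setminus\Omega_{k+1}$, and therefore $v^{\mathcal D}\ge h$ at every Lebesgue point of $h^t$.

Let $R\in\mathcal D$, and let $k\ge0$ be the largest integer such that $R$ lies in a member of $\mathcal Q_k$. Then $\av{h}{t,R}\le\lambda_k$. For $j\ge1$, the cubes of $\mathcal Q_{k+j}$ that meet $R$ are contained in $R$, so $|R\cap\Omega_{k+j}|\le K^{-(j-1)t}|R|$. Since $t>\rho$,
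\begin{equation}\label{eq:dyadic}
\av{v^{\mathcal D}}{\rho,R}\le\lambda_k\Big(1+\sum_{j\ge1}K^{j\rho-(j-1)t}\Big)^{1/\rho}\le C\prod_iv_i^{\mathcal D}(x_i)^{\theta_i}
\end{equation}
for all $x_1,\dots,x_m\in R$.

\emph{Step 2: averaging over grids.} We take geometric means over random grids, an idea of Garnett and Jones \cite{GJ} that was applied to weights by Pipher, Ward and Xiao \cite{PWX}. Let $(\omega_l)_{l\in\mathbb Z}$ be independent and uniform in $\{0,1\}^n$, and let $\mathcal D$ consist of the cubes
\[
2^j\big([0,1)^n+z\big)+\sum_{l<j}2^l\omega_l,\qquad j\in\mathbb Z,\ z\in\mathbb Z^n.
\]
The functions $\log v_i^{\mathcal D}(x)$ are bounded and jointly measurable in $(x,\omega)$. Define
\[
v_i=\exp\E\log v_i^{\mathcal D}.
\]
Then $v=\exp\E\log v^{\mathcal D}\ge h$ a.e. Also $v_i\le\E v_i^{\mathcal D}$ by Jensen's inequality, so \eqref{eq:cost} holds.

Let $R$ be any cube, with side length $\ell(R)$. The probability that no cube of $\mathcal D$ of side $2^j$ contains $R$ is at most $n2^{-j}\ell(R)$. Hence the smallest $R^{\mathcal D}\in\mathcal D$ containing $R$ exists almost surely, and $\E\log(|R^{\mathcal D}|/|R|)\le C_n$. Apply Jensen's inequality to $(v^{\mathcal D}(x)/\av{v^{\mathcal D}}{\rho,R})^\rho$ and average over $x\in R$. This gives the first inequality in
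\[
\av{v}{\rho,R}\le\exp\E\log\av{v^{\mathcal D}}{\rho,R}\le C\exp\E\log\av{v^{\mathcal D}}{\rho,R^{\mathcal D}}\le C\prod_iv_i(x_i)^{\theta_i}.
\]
The last inequality follows from \eqref{eq:dyadic} and holds for all $x_1,\dots,x_m\in R$. Thus $[\vec v]\le C$.
\end{proof}

\section{Reverse H\"older weights and proof of Theorem \ref{thm:main}}\label{sec:proof}

If some $f_i$ vanishes a.e., each condition of Theorem \ref{thm:main} says that $g=0$. We discard such tuples, so that $0<\M\vec f<\infty$ a.e.

Write $M_th=\sup_Q\av{h}{t,Q}\chi_Q$, and let $M_w$ be the maximal operator with respect to $w\,dx$. We use two standard facts. First, Kolmogorov's inequality gives
\begin{equation}\label{eq:kolm}
\av{M_t(h\chi_{3Q})}{\kappa,Q}\lesssim\av{h}{t,3Q},\qquad0<\kappa<t.
\end{equation}
Second, a weight $w\in RH_\kappa$ with $\kappa>1$ belongs to $A_\infty$. It is therefore doubling, $M_w$ is of weak type $(1,1)$ and strong type $(p,p)$, $p>1$, with respect to $w$, and $w(Q)\lesssim w(E_Q)$ for the cubes of a sparse family.

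We also have, for all $L>0$,
\begin{equation}\label{eq:local}
|\{\M(\vec f\chi_Q)>La_Q\}|\lesssim L^{-r}|Q|.
\end{equation}
Indeed, at each point of this set $M_{r_i}(f_i\chi_Q)>L^{\theta_i}\av{f_i}{r_i,Q}$ for some $i$, and $\theta_ir_i=r$.

We now define $\mathcal S(\vec f)$. For a large constant $L$ and $k\in\mathbb Z$, let $\mathcal S_k$ consist of the maximal standard dyadic cubes $S$ with $a_{3S}>L^k$. They exist because $a_Q\le|Q|^{-1/r}\prod_i\|f_i\|_{r_i}$. By maximality, $a_{3S}\le2^{n/r}L^k$. Every cube of $\mathcal S_{k+1}$ lies in some $S\in\mathcal S_k$, and on it $\M(\vec f\chi_{3S})>2^{-n/r}La_{3S}$. By \eqref{eq:local} we may fix $L=L(n,\vec r)$ so that these cubes cover at most half of $S$. Consequently
\[
\mathcal S(\vec f)=\{3S:\ S\in\mathcal S_k,\ k\in\mathbb Z\}
\]
is sparse.

For $0<p<s$ we introduce an auxiliary condition, which tests one level set of $g$ at a time.
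\begin{enumerate}
\item[$(\mathrm L_p)$] For all $(s/p)'<t<\infty$, all $\lambda>0$ and all test functions $h$ vanishing outside $\{|g|>\lambda\}$, we have $\lambda^p\int h\lesssim\Lambda_{p,t}(\vec f,h)$.
\end{enumerate}

\begin{proposition}\label{prop:key}
Let $0<p\le q<s$.
\begin{enumerate}[\rm(i)]
\item If $(\mathrm L_p)$ holds, $(s/q)'<\kappa<\infty$ and $w\in RH_\kappa$, then
\[
\|g\|_{L^q(w)}\lesssim\|\M\vec f\|_{L^q(w)}\quad\text{and}\quad\|g\|_{L^{q,\infty}(w)}\lesssim\|\M\vec f\|_{L^{q,\infty}(w)}.
\]
\item If $(\mathrm b_q)$ holds and $(s/q)'<t<\infty$, then for all test functions $h$,
\begin{equation}\label{eq:universal}
\int|g|^qh\lesssim\sum_{Q\in\mathcal S(\vec f)}a_Q^q\av{h}{t,Q}|Q|.
\end{equation}
\end{enumerate}
\end{proposition}

We first deduce the main theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $(\mathrm a)\Leftrightarrow(\mathrm L_r)$ and that, whenever $0<p\le q<s$,
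\begin{equation}\label{eq:cycle}
(\mathrm L_p)\Rightarrow(\mathrm b_q)\Rightarrow(\mathrm d_q)\Rightarrow(\mathrm d_p)\Rightarrow(\mathrm c_p)\Rightarrow(\mathrm L_p).
\end{equation}
This suffices, since \eqref{eq:cycle} makes all these conditions equivalent and independent of the exponent.

$(\mathrm a)\Rightarrow(\mathrm L_r)$. Let $t>\rho$, let $h$ vanish outside $\{|g|>\lambda\}$, and take $\vec v$ from Theorem \ref{thm:weights}. Then
\[
\lambda^r\int h\le\lambda^rv(\{|g|>\lambda\})\lesssim\prod_i\Big(\int|f_i|^{r_i}v_i\Big)^{\theta_i}\lesssim\Lambda_{r,t}(\vec f,h)+\varepsilon.
\]
The constants do not depend on $\varepsilon$, and we let $\varepsilon\to0$.

$(\mathrm L_r)\Rightarrow(\mathrm a)$. If $[\vec v]<\infty$, then $\av{v}{\rho,Q}\le[\vec v]\essinf_Qv$, so $v^\rho\in A_1$. The reverse H\"older inequality for $v^\rho$ shows that $v\in RH_\kappa$ for some $\kappa>\rho$, with $\kappa$ and the constant controlled by $[\vec v]$. Proposition \ref{prop:key}(i) with $p=q=r$ reduces (a) to the case $g=\M\vec f$. The definition of $[\vec v]$ gives
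\[
(\M\vec f)^r\le[\vec v]\prod_iM_v\big(|f_i|^{r_i}v_i/v\big)^{\theta_i}.
\]
As in \cite{LOPTT}, we conclude by H\"older's inequality for weak spaces and the weak type $(1,1)$ of $M_v$.

The first implication in \eqref{eq:cycle} is Proposition \ref{prop:key}(i). The third is the embedding $\ell^p\subset\ell^q$. The fourth is H\"older's inequality with $\sigma=pt'<s$, and the fifth is immediate.

It remains to prove $(\mathrm b_q)\Rightarrow(\mathrm d_q)$. We may assume $\max(q,r)<\sigma<s$. Define $t$ by $t'=\sigma/q$. Let $Y$ be the space of real bounded measurable functions $h$ that vanish outside some bounded set on which $\M\vec f$ is bounded.

For $h\in Y$ the sum in \eqref{eq:universal} is finite. Indeed, the numbers $a_Q$ are bounded over the cubes that contribute, and those of side at most $1$ have finite total measure by sparseness. For each larger side length $3\cdot2^j$, a bounded number of cubes contribute, each by $O(|Q|^{q/\sigma-q/r})$. This is summable in $j$.

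Consider the space of sequences $(h_Q)_{Q\in\mathcal S(\vec f)}$, $h_Q\in L^t(Q)$, with the norm $\sum_Qa_Q^q\av{h_Q}{t,Q}|Q|$. By \eqref{eq:universal}, the functional $(h\chi_Q)_Q\mapsto\int|g|^qh$ is well defined and bounded on the image of $Y$. By the Hahn--Banach theorem there are functions $\psi_Q$ with $\av{\psi_Q}{t',Q}\lesssim1$ and
\[
\int|g|^qh=\sum_{Q\in\mathcal S(\vec f)}a_Q^q\int_Q\psi_Qh,\qquad h\in Y.
\]
Since $\M\vec f<\infty$ a.e., this gives $(\mathrm d_q)$ with $\phi_Q=|\psi_Q|^{1/q}$.
\end{proof}

Theorem \ref{thm:full} is the case $r_1=\dots=r_{m+1}=q=1$, because $A_\infty=\bigcup_{\kappa>1}RH_\kappa$ with control of the constants in both directions.

\begin{proof}[Proof of Proposition \ref{prop:key}]
(i) Since $q\kappa'<s$, we can choose $q<\gamma<\beta<s/\kappa'$. Put $\alpha=p/\beta\in(0,1)$ and $1/t=1-\alpha+\alpha/\kappa$. Then $t'=\beta\kappa'/p<s/p$, so $t$ is admissible in $(\mathrm L_p)$. For any measurable set $E$, H\"older's inequality and $w\in RH_\kappa$ give
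\begin{equation}\label{eq:rh}
\av{w\chi_E}{t,Q}\le\av{w\chi_E}{1,Q}^{1-\alpha}\av{w}{\kappa,Q}^{\alpha}\lesssim\Big(\frac{w(E\cap Q)}{w(Q)}\Big)^{1-\alpha}\frac{w(Q)}{|Q|}.
\end{equation}

Fix $\lambda>0$, put $U=\min(\M\vec f,\lambda)$, and let $E$ be a bounded measurable subset of $\{|g|>\lambda,\ \M\vec f\le\lambda\}$. If $Q$ meets $E$, then $a_Q\le U$ on $Q$. Apply $(\mathrm L_p)$ to $\min(w,N)\chi_E$ and let $N\to\infty$. By \eqref{eq:rh} and $w(Q)\lesssim w(E_Q)$,
\[
\lambda^pw(E)\lesssim\Lambda_{p,t}(\vec f,w\chi_E)\lesssim\int U^p(M_w\chi_E)^{1-\alpha}w\lesssim\Big(\int U^\gamma w\Big)^{p/\gamma}w(E)^{1-p/\gamma}.
\]
The last step uses H\"older's inequality and the boundedness of $M_w$ at the exponent $(1-\alpha)/(1-p/\gamma)>1$. Since $w(E)<\infty$, we get $w(E)\lesssim\lambda^{-\gamma}\int U^\gamma w$. The set $\{\M\vec f>\lambda\}$ trivially obeys the same bound. Therefore
\[
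w(\{|g|>\lambda\})\lesssim\lambda^{-\gamma}\int_0^\lambda y^{\gamma-1}w(\{\M\vec f>y\})\,dy.
\]
As $\gamma>q$, integrating against $\lambda^{q-1}d\lambda$ gives the strong estimate. Inserting $w(\{\M\vec f>y\})\le y^{-q}\|\M\vec f\|^q_{L^{q,\infty}(w)}$ gives the weak one.

(ii) Assume $h\neq0$ and fix $(s/q)'<\kappa<t$. For a cube $P$ let $A_P=\sup_{Q\supset P}a_Q$. Then $0<A_{3P}\le A_P\le3^{n/r}A_{3P}<\infty$, and $A_P\le\M\vec f$ on $P$. Define
\[
B=\sup_PA_P^q\av{h}{t,P}\chi_P,\qquad w=\frac{B}{(\M\vec f)^q}.
\]
If $x\in Q$ is a Lebesgue point of $h^t$, letting $P\subset Q$ shrink to $x$ shows that $B(x)\ge a_Q^qh(x)$. Hence $w\ge h$ a.e.

We claim that $w\in RH_\kappa$, with a constant independent of $\vec f$ and $h$. Fix a cube $R$ and put $B_R=\sup_{P\supset R}A_P^q\av{h}{t,P}\in(0,\infty)$. Let $x\in R\cap P$. If $\ell(P)\ge\ell(R)$, then $3P\supset R$, so $A_P^q\av{h}{t,P}\lesssim B_R$. Otherwise $P\subset3R$, and
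\[
A_P^q\av{h}{t,P}\le\M\vec f(x)^q\,M_t(h\chi_{3R})(x).
\]
Thus $w\lesssim B_RA_R^{-q}+M_t(h\chi_{3R})$ on $R$. Using \eqref{eq:kolm} and $A_{3R}^q\av{h}{t,3R}\le B_R$, we find
\[
\av{w}{\kappa,R}\lesssim B_RA_R^{-q}.
\]
In the other direction, on $R$ we have $B\ge B_R$ and
\[
\M\vec f\le\max\big(3^{n/r}A_R,\ \M(\vec f\chi_{3R})\big).
\]
By \eqref{eq:local} and $a_{3R}\le A_R$, it follows that $\M\vec f\lesssim A_R$ on at least half of $R$. So $\av{w}{1,R}\gtrsim B_RA_R^{-q}$, which proves the claim. Now $(\mathrm b_q)$ yields
\[
\int|g|^qh\le\int|g|^qw\lesssim\int B.
\]

To estimate $B$, let $x\in P\subset Q$ with $a_Q>0$. Take the dyadic cube $Q'\ni x$ with $\ell(Q)\le\ell(Q')<2\ell(Q)$, so that $Q\subset3Q'$. Choose $k$ with $L^k<a_{3Q'}\le L^{k+1}$. Then $Q'$ lies in some $S\in\mathcal S_k$, and we have $a_Q\le6^{n/r}La_{3S}$ and $P\subset3S$. Hence
\[
B\lesssim\sum_k\sum_{S\in\mathcal S_k}a_{3S}^qM_t(h\chi_{3S})\chi_S.
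\]
Integrating, and using \eqref{eq:kolm} with the exponent $1<t$, we obtain \eqref{eq:universal}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $Q_0$ be the unit cube and $f_1=\dots=f_m=\chi_{Q_0}$. Every $g\in\bigcap_{\sigma<s}L^\sigma$ supported in $Q_0$ satisfies $(\mathrm c_1)$, by H\"older's inequality. On the other hand, $\Lambda_{1,s'}(\vec f,h)\lesssim\int\M\vec f\,M_{s'}h$. For $h$ supported in $Q_0$, this is $O(\|h\|_{s'})$ if $s<\infty$, and $O(\|h\|_{L\log L})$ if $s=\infty$. So $(\mathrm c_1)$ with $t=s'$ would force $g\in L^s$ or $g\in\exp L$, respectively. It is therefore strictly stronger than (a).
\end{remark}

\section{Applications}\label{sec:app}

The space $L^{r,\infty}$ is not normable for $r\le1$, and averages of weak type operators need not be of weak type. Baena-Miret and Carro \cite{BMC} proved that an average of operators which are uniformly of weak type $(1,1)$ for $A_1$ weights is of \emph{restricted} weak type. They obtained the full weak type when the average is, in addition, sublinear and $(\varepsilon,\delta)$-atomic approximable. No such hypothesis is needed, for any $m$ and $\vec r$.

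\begin{corollary}
Let $(Z,P)$ be a probability space. Let $T_z$, $z\in Z$, be operators on a common domain in $\prod_iL^{r_i}(\R^n)$, with $T_z\vec f(x)$ jointly measurable in $(z,x)$. Suppose that, uniformly in $z$,
\[
\|T_z\vec f\|_{L^{r,\infty}(v)}\lesssim\prod_i\|f_i\|_{L^{r_i}(v_i)},\qquad\vec v\in A_{(r_1,\dots,r_m),\vec r}.
\]
Then $\int_Z|T_z\vec f|\,dP(z)$ satisfies the same estimates.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} these estimates are equivalent to $(\mathrm b_1)$, which passes to the average by Tonelli's theorem.
\end{proof}

Next we show that the hypotheses of the extrapolation theorems in \cite{LLO} and \cite{LMO} force sparse domination. Let $r_i\le p_i<\infty$ and $1/p=\sum_{i=1}^m1/p_i>1/s$. Put $1/\delta_i=1/r_i-1/p_i$ for $i\le m$, $1/\delta_{m+1}=1/p-1/s$, and $w=\prod_iw_i^{p/p_i}$. The class $A_{\vec p,\vec r}$ is defined by
\[
\sup_Q\ \av{w^{1/p}}{\delta_{m+1},Q}\prod_{i=1}^m\av{w_i^{-1/p_i}}{\delta_i,Q}<\infty.
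\]
The class $A^{\mathcal R}_{\vec p,\vec r}$ is defined in the same way, with weak $L^{\delta_i}$ averages in the last $m$ factors.

\begin{corollary}\label{cor:restricted}
\begin{enumerate}[\rm(i)]
\item Suppose that $f_i=\chi_{E_i}$ with $|E_i|<\infty$ for every tuple in $\mathcal F$, and that
\[
\|g\|_{L^{p,\infty}(w)}\lesssim\prod_iw_i(E_i)^{1/p_i},\qquad\vec w\in A^{\mathcal R}_{\vec p,\vec r}.
\]
Then $(\mathrm b_q)$, $(\mathrm c_q)$ and $(\mathrm d_q)$ hold for all $0<q<s$.
\item Suppose that the $f_i$ are bounded with compact support, and that $\|g\|_{L^p(w)}\lesssim\prod_i\|f_i\|_{L^{p_i}(w_i)}$ for all $\vec w\in A_{\vec p,\vec r}$. Then for all finite $q_i>r_i$ and $t>r_{m+1}$, and all test functions $h$,
\[
\int|g|h\lesssim\sup_{\mathcal S\text{ sparse}}\sum_{Q\in\mathcal S}\Big(\prod_i\av{f_i}{q_i,Q}\Big)\av{h}{t,Q}|Q|.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By \cite[Theorem 1.2]{LLO}, the hypothesis gives $\|g\|_{L^{r,\infty}(v)}\lesssim\prod_i\|f_i\|_{L^{r_i,r_i/p_i}(v_i)}$ for all endpoint weights $\vec v$. For characteristic functions this is (a).

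(ii) Decreasing the $q_i$, we may assume that $\sum_i1/q_i>1/s$. By \cite[Theorem 1.1]{LMO}, the hypothesis also holds with $\vec q$ in place of $\vec p$. The class $A_{\vec q,\vec r}$ contains the endpoint class associated with $(q_1,\dots,q_m,r_{m+1})$, with no increase of the characteristic. So (a) holds for that vector of exponents, and Theorem \ref{thm:main} gives the conclusion.
\end{proof}

Part (i) does not extend to general functions, as Remark \ref{rem:extra} shows.

\section{The counting problem and proof of Theorem \ref{thm:count}}\label{sec:count}

Write $J_d=2^{d+1}$. We begin with a periodic example on the nonnegative integers.

\begin{lemma}\label{lem:digits}
Let $d\ge2$ and $u\ge0$ be integers, and let $J=J_d$. There is a function $F$ on the nonnegative integers, with some period $P$ and with values in $\{0\}\cup\{2^j:0\le j<J\}$, such that:
\begin{enumerate}[\rm(i)]
\item the set $\{F=2^j\}$ has density $2^{-j-u}/J$ for $0\le j<J$;
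\item for every $x$ outside a $P$-periodic set of density at most $12/(d-1)$, there is an integer $\nu\ge1$ with
\[
\frac1\nu\,\#\Big\{y\in(x,x+P]:\frac{F(y)}{y-x}\ge\frac1\nu\Big\}\ge\frac{2^{-u}(d-1)}{64}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=\sum_{l\ge0}x[l]2^l$ be the binary expansion of $x$. Put $L=J+u$ and $P=2^{L+2^d}$. Let $p_0=0$ and $p_k=2^{k-1}$ for $k\ge1$. Define
\[
\xi(x)=\sum_{k=0}^d2^k\,x[L+p_k],\qquad
F(x)=\begin{cases}2^{\xi(x)}&\text{if }2^{\xi(x)+u}\text{ divides }x,\\0&\text{otherwise.}\end{cases}
\]
The condition $F(x)=2^j$ prescribes the $d+1$ digits in the places $L+p_k$ and the lowest $j+u<L$ digits. This proves (i).

Call $k\in\{2,\dots,d\}$ \emph{good} for $x$ if $x[L+2^{k-1}]=x[L+2^k-1]=0$. These $2(d-1)$ places are distinct. So, for $x$ uniformly distributed modulo $P$, the number of good $k$ is binomial with parameters $d-1$ and $1/4$. By Chebyshev's inequality it is at least $(d-1)/8$ outside a set of density at most $12/(d-1)$.

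Fix $x$ and put $\nu=2^{L-\xi(x)}$. Let $k$ be good, let $i$ be an integer with $2^{k-1}<i<2^k$, and put $j=\xi(x)+i$. We make two observations.
\begin{itemize}
\item The digit of $\xi(x)$ in place $k$ is zero and $i<2^k$. Hence $j$ and $\xi(x)$ have the same digits in all places above $k$. In particular $j<J$.
\item Since $x[L+2^k-1]=0$ and $i\le2^k-1$, every integer $y\in(x,x+2^{L+i}]$ has the same digits as $x$ in all places from $L+2^k=L+p_{k+1}$ on.
\end{itemize}
For such $y$, therefore, $\xi(y)$ and $j$ agree in all places above $k$. The condition $F(y)=2^j$ thus prescribes only the $k+1$ digits of $y$ in the places $L+p_0,\dots,L+p_k$ and its lowest $j+u$ digits. All these places are below $L+i$, and $y$ runs over a complete residue system modulo $2^{L+i}$. So exactly
\[
2^{L+i-(k+1)-(j+u)}=2^{-u-k-1}\nu
\]
of these $y$ satisfy $F(y)=2^j$. For each of them,
\[
\frac{F(y)}{y-x}\ge\frac{2^j}{2^{L+i}}=\frac1\nu.
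\]
Different pairs $(k,i)$ give different $j$, and hence different points $y$. For each good $k$ there are $2^{k-1}-1\ge2^{k-2}$ values of $i$, which together supply at least $2^{-u}\nu/8$ points. Summing over the good $k$ proves (ii).
\end{proof}

\begin{proposition}\label{prop:tower}
Let $b_d\ge0$, $d\ge2$, satisfy $\sum_db_d<\infty$ and $\sum_dd\,b_d=\infty$. Put $e_j=\sum_{d:\,J_d>j}b_d/J_d$. There is $f_0:X\to\{0,1,2,4,\dots\}$ such that $N^*f_0=\infty$ a.e.\ and
\[
\mu(\{f_0\ge2^j\})\le2^{1-j}e_j,\qquad j\ge0.
\]
\end{proposition}

\begin{proof}
Choose disjoint finite sets $D_l\subset\{d:d>l\}$, $l\ge1$, with $\sum_{d\in D_l}d\,b_d\ge l$. For $d\in D_l$, define $\pi_d$ and an integer $u_d\ge0$ by
\[
\pi_d=\frac{d\,b_d}{\sum_{d'\in D_l}d'b_{d'}},\qquad\frac l{2d}<2^{-u_d}\le\frac ld.
\]
Then $\pi_d2^{-u_d}\le b_d$. Let $F_d$ be the function of Lemma \ref{lem:digits} with $u=u_d$, and let $P_d$ be its period.

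By Rokhlin's lemma there is a tower of height $l\prod_{d\in D_l}P_d$ that covers $X$ up to measure $1/l$. Split its base into pieces of relative measures $\pi_d$, $d\in D_l$. Let $f_l$ equal $F_d(x)$ on level $x$ above the piece $d$, and $0$ outside the tower. By Lemma \ref{lem:digits}(i),
\begin{equation}\label{eq:distr}
\mu(\{f_l=2^j\})\le2^{-j}\sum_{d\in D_l:\,J_d>j}b_d/J_d.
\end{equation}

Now discard the complement of the tower, the top $P_d$ levels above each piece $d$, and the levels that are exceptional in Lemma \ref{lem:digits}(ii). Their total measure is at most $1/l+1/l+12/l$. At every remaining point above the piece $d$,
\[
N^*f_l\ge2^{-u_d}(d-1)/64\ge l/256.
\]

Put $f_0=\sup_lf_l$. Since $e_j$ is nonincreasing, \eqref{eq:distr} gives $\mu(\{f_0\ge2^j\})\le\sum_{i\ge j}2^{-i}e_i\le2^{1-j}e_j$. In particular $f_0$ is finite a.e. Finally, $\mu(\{N^*f_0<l/256\})\le14/l$ for every $l$, so $N^*f_0=\infty$ a.e.
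\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By \cite{DQ}, $N^*f<\infty$ a.e.\ for every $f\in L\log\log L$. This gives the sufficiency in both parts.

(i) Suppose that the lower limit is zero. For $2^{J_d}\le t<2^{J_{d+1}}$ we have $\log\log t\sim d$ and $\varphi(2^{J_d})\le\varphi(t)$. So there are $2\le d_1<d_2<\cdots$ with $\varphi(2^{J_{d_l}})\le2^{-l}d_l$. Put $b_{d_l}=1/d_l$, and $b_d=0$ for all other $d$. Since $\varphi\ge1$, we have $b_{d_l}\le 2^{-l}$, and Proposition \ref{prop:tower} applies. The resulting function satisfies $N^*f_0=\infty$ a.e.\ and
\[
\int f_0\varphi(f_0)\,d\mu\le2\sum_je_j\varphi(2^j)\le2\sum_db_d\varphi(2^{J_d})\le2\sum_l2^{-l}<\infty.
\]

(ii) Let $\alpha_j=2^j\mu(\{|f|>2^j\})$ be nonincreasing for $j\ge j_0\ge0$, and suppose that $f\notin L\log\log L$. Then $\sum_j\alpha_j<\infty$ and $\sum_j\alpha_j\log(j+2)=\infty$. Put $\delta=2^{-j_0-1}$ and
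\[
b_d=\delta J_d(\alpha_{J_d}-\alpha_{J_{d+1}})\quad\text{if }J_d\ge j_0,\qquad b_d=0\quad\text{otherwise}.
\]
The sum defining $e_j$ telescopes: $e_j=\delta\alpha_{J_d}$, where $d\ge2$ is the least integer with $J_d>j$ and $J_d\ge j_0$. Since $\alpha_{j_0}\le2^{j_0}\alpha_j$ for $0\le j\le j_0$, it follows that $e_j\le\alpha_j/2$ for all $j\ge0$. Also $e_j\ge\delta\alpha_{2j}$ for large $j$. By the monotonicity of $\alpha_j$,
\[
\sum_db_d=\sum_je_j<\infty,\qquad\sum_dd\,b_d\gtrsim\sum_je_j\log(j+2)=\infty.
\]

Proposition \ref{prop:tower} gives $f_0$ with $N^*f_0=\infty$ a.e.\ and $\mu(\{f_0\ge2^j\})\le\mu(\{|f|>2^j\})$ for all $j\ge0$. The decreasing rearrangements therefore satisfy $f_0^*\le f^*$. By Ryff's theorem \cite[Chapter 2, Section 7]{BS}, $f_0=f_0^*\circ\pi$ for some measure preserving map $\pi:X\to(0,1)$. The function $\tilde f=f^*\circ\pi$ is equimeasurable with $|f|$ and dominates $f_0$. Hence $N^*\tilde f=\infty$ a.e.
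\end{proof}

\begin{remark}\label{rem:extra}
On $\R$, the operator
\[
N^*_{\R}f(x)=\sup_{\lambda>0}\lambda\,\big|\{y\ne0:|f(x+y)|>\lambda|y|\}\big|
\]
is monotone, homogeneous and subadditive on disjointly supported functions, and $N^*_\R\chi_E\le2M_1\chi_E$. As in \cite[Section 4]{LLO}, it therefore maps $L^{p,1}(w)$ to $L^{p,\infty}(w)$ for all $1<p<\infty$ and $w\in A_p^{\mathcal R}$.

Take $F$ from Lemma \ref{lem:digits} with $u=0$ and $d\ge25$, and put $f(x)=F(\lfloor Px\rfloor)$ on $[0,2)$ and $f=0$ elsewhere. Then $\int f=2$ and $f\le2^{J_d}$. The choice $\lambda=P/(2\nu)$ gives $N^*_\R f\ge(d-1)/128$ on at least half of $[0,1)$. So a bound from a local Orlicz space $L\varphi(L)$ to $L^{1,\infty}$ forces $\varphi(t)\gtrsim\log\log t$ for large $t$. Thus the hypotheses of \cite{CGS,LLO} cannot yield any Orlicz endpoint beyond $L\log\log L$. The same obstruction applies to the bilinear operator $N$ of \cite{LLO}, since $N(f,f)=(N^*_\R f)^2$ in dimension one.
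\end{remark}

\begin{remark}\label{rem:cds}
Let $\log_3=1+\log_+\log_+\log_+$. Placed on a tall Rokhlin tower, the function of Lemma \ref{lem:digits} with $u=0$ satisfies $tF^*(t)\le\min(2/J_d,\,2^{J_d}t)$. Hence, for large $d$,
\[
\int_0^1\Big(\sup_{t\le y}tF^*(t)\Big)\log_3\frac1y\,\frac{dy}y\lesssim\log d,\qquad\text{whereas}\qquad\|N^*F\|_{L^{1,\infty}}\gtrsim d.
\]
So $N^*$ is not bounded into $L^{1,\infty}$ from the space defined by this integral. This appears to conflict with the main statement of \cite{CDS}. We recall that statement from memory and have not examined its proof. Nothing in this paper depends on it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACM} T. C. Anderson, D. Cruz-Uribe and K. Moen, \emph{Extrapolation in the scale of generalized reverse H\"older weights}, Rev. Mat. Complut. 31 (2018).

\bibitem{As1} I. Assani, \emph{Strong laws for weighted sums of independent identically distributed random variables}, Duke Math. J. 88 (1997), 217--246.

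\bibitem{As2} I. Assani, \emph{Convergence of the $p$-series for stationary sequences}, New York J. Math. 3A (1997), 15--30.

\bibitem{ABM} I. Assani, Z. Buczolich and R. D. Mauldin, \emph{An $L^1$ counting problem in ergodic theory}, J. Anal. Math. 95 (2005).

\bibitem{AP} I. Assani and K. Presser, \emph{A survey of the return times theorem}, arXiv:1209.0856.

\bibitem{BMC} S. Baena-Miret and M. J. Carro, \emph{On weak-type $(1,1)$ for averaging type operators}, arXiv:2301.05201.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{CDS} M. J. Carro and C. Domingo-Salazar, \emph{The return times property for the tail on logarithm-type spaces}, Discrete Contin. Dyn. Syst. 38 (2018).

\bibitem{CGS} M. J. Carro, L. Grafakos and J. Soria, \emph{Weighted weak-type $(1,1)$ estimates via Rubio de Francia extrapolation}, J. Funct. Anal. 269 (2015).

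\bibitem{CLM} M. J. Carro, M. Lorente and F. J. Mart\'in-Reyes, \emph{A counting problem in ergodic theory and extrapolation for one-sided weights}, J. Anal. Math. 134 (2018).

\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou, \emph{A sparse domination principle for rough singular integrals}, Anal. PDE 10 (2017).

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Extrapolation from $A_\infty$ weights and applications}, J. Funct. Anal. 213 (2004).

\bibitem{DQ} C. Demeter and A. Quas, \emph{Weak-$L^1$ estimates and ergodic theorems}, New York J. Math. 10 (2004), 169--174.

\bibitem{FN} D. Frey and Z. Nieraeth, \emph{Weak and strong type $A_1$--$A_\infty$ estimates for sparsely dominated operators}, J. Geom. Anal. 29 (2019).

\bibitem{GJ} J. B. Garnett and P. W. Jones, \emph{BMO from dyadic BMO}, Pacific J. Math. 99 (1982).

\bibitem{LL} A. Laukkarinen and E. Lorist, \emph{Sparse domination implies convex body domination}, arXiv:2608.24802.

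\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres and R. Trujillo-Gonz\'alez, \emph{New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory}, Adv. Math. 220 (2009).

\bibitem{LLO} K. Li, T. Luque and S. Ombrosi, \emph{Endpoint multilinear restricted weak type extrapolation theorem}, arXiv:2406.16582.

\bibitem{LMO} K. Li, J. M. Martell and S. Ombrosi, \emph{Extrapolation for multilinear Muckenhoupt classes and applications}, Adv. Math. 373 (2020).

\bibitem{LPRR} K. Li, C. P\'erez, I. P. Rivera-R\'ios and L. Roncal, \emph{Weighted norm inequalities for rough singular integral operators}, J. Geom. Anal. 29 (2019).

\bibitem{NS} Z. Nieraeth and C. B. Stockdale, \emph{Endpoint weak-type bounds beyond Calder\'on--Zygmund theory}, arXiv:2409.08921.

\bibitem{NSS} Z. Nieraeth, C. B. Stockdale and B. Sweeting, \emph{Weighted weak-type bounds for multilinear singular integrals}, arXiv:2401.15725.

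\bibitem{PWX} J. Pipher, L. A. Ward and X. Xiao, \emph{Geometric-arithmetic averaging of dyadic weights}, Rev. Mat. Iberoam. 27 (2011).

\bibitem{Ro} E. Roure-Perdices, \emph{Extrapolation via Sawyer-type inequalities}, arXiv:2404.09351.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984).

\end{thebibliography}

\end{document}
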